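\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Solution of semi-flexible self-avoiding trails on square and hypercubic lattices in the limit of large stiffness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The phase diagram of semi-flexible interacting self-avoiding trails is known on Bethe and Husimi lattices. We obtain it rigorously on the lattices which those trees approximate, to first order in the Boltzmann weight $\omega$ of a bend. For bond activity $z=e^{a\omega}$ and on-site interaction weight $\tau=e^{b\omega}$, the free energy on $\mathbb Z^d$, $d\ge2$, with closed loops forbidden, is $\omega$ times the maximum of an explicit function of $d$ variables, up to a controlled error. On the square lattice the limiting diagram has a non-polymerised phase ({\bf NP}), two isotropic polymerised phases ({\bf P1} and {\bf P2}) and a nematic phase ({\bf AN}), with all boundaries in closed form. The partially ordered nematic phase {\bf AN2} of the Husimi lattice shrinks to a curve on the square lattice, but it fills an open region on the cubic lattice. For a single chain on the square lattice, the free energy per monomer is $\omega\max(2,b/2)+O(\omega^{10/9})$, so that stiff trails collapse at $\tau=1+4\omega+o(\omega)$.
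\end{abstract}

\section{Introduction}

A polymer in dilute solution contracts from a coil to a globule when the attraction between its monomers overcomes the excluded volume. In the grand-canonical description due to de Gennes \cite{dg}, this happens where the polymerisation transition stops being continuous. Self-avoiding trails give a simple lattice model of the phenomenon. They may return to a site but not to an edge, so the attraction can be placed on multiply visited sites. Adding a bending energy leads to the semi-flexible interacting self-avoiding trail (sISAT) model.

On the square lattice this model has been studied mostly by numerical methods. Foster's transfer-matrix calculations \cite{foster} suggested a first-order collapse at large stiffness. Bedini, Owczarek and Prellberg \cite{bop} attributed the bimodal distributions in their simulations to a crossover towards a first-order transition at infinite stiffness. They also conjectured that the collapse value of the interaction weight $\tau$ tends to one in that limit.

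Complete phase diagrams are available on trees. On the Bethe lattice, Dantas, Oliveira, Stilck and Prellberg \cite{bethe} found a non-polymerised phase, two isotropic polymerised phases and a nematic phase. They also showed that this diagram is exact on the square lattice for rigid rods, $\omega=0$. On a Husimi lattice built with squares, Oliveira, Dantas, Prellberg and Stilck \cite{husimi} found five phases. The new one, {\bf AN2}, is a narrow nematic phase whose densities interpolate between those of the strongly ordered phase {\bf AN1} and those of {\bf P1}. They also found the bicritical point of the Bethe lattice to be split into a tricritical point and a critical end-point. Neither calculation comes with an error estimate, and they leave open which features belong to a regular lattice. In particular, it was proposed in \cite{husimi} that the nematic phase of the square lattice might resemble {\bf AN2}.

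Here we solve the model on $\mathbb Z^d$ itself for small $\omega>0$, in the window where $\ln z$ and $\ln\tau$ are of order $\omega$. On the square lattice this window surrounds the point $z=\tau=1$ at which the three phases of rigid rods meet, and it contains all the transition lines of the Bethe diagram. A straight piece of chain has length of order $1/\omega$ and interacts weakly with many others, so the limit is of the kind treated by Lebowitz and Penrose \cite{lp}. The long range, however, comes from the chains themselves, and the prohibition of loops is a non-local constraint. We deal with the first point through the norm of a transfer matrix, and with the second by comparing different loop weights.

The free energy is derived in section \ref{sol}. Section \ref{thermo} gives the phase diagrams, section \ref{can} treats a single chain, and section \ref{conc} discusses what is settled and what is not.

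\section{Solution on the hypercubic lattice}
\label{sol}

\subsection{The model and its free energy}

Each site of $\mathbb Z^d$ has $2d$ half-edges. A \emph{local state} is a collection of disjoint pairs of them. Each pair is a \emph{visit}, which is straight if its half-edges are collinear and is a \emph{bend} otherwise. A local state with $k$ visits has weight $\tau^{k(k-1)/2}$, times $\omega$ for each bend, times $z_i^{1/2}$ for each occupied half-edge in direction $i$.

A configuration in a box assigns a local state to each site, so that the two halves of every internal edge are both occupied or both empty. Half-edges pointing out of the box are free. The weight $w$ is the product of the local weights. A configuration consists of trails with both ends on the surface and of some number $\ell$ of closed loops. For a cube of side $L$ put
\begin{equation}
Y_n(L)=\sum w\,n^{\ell},\qquad f=\lim_{L\to\infty}L^{-d}\ln Y_0(L),
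\end{equation}
where $Y_0$ is the sum over configurations without loops. For $d=2$ and $z_1=z_2=z$ this is the sISAT model of \cite{husimi}, with crossing weight $\tau_x=\tau$ and collision weight $\tau_c=\omega^2\tau$. The grand-canonical free energy per site is $-k_BTf$.

The restriction of a loop-free configuration to a smaller box is loop-free. Hence $\ln Y_0\ge0$ is subadditive in each side of the box, and the limit exists. It is convex in $\ln z_i$, $\ln\tau$ and $\ln\omega$.

Throughout we write
\begin{equation}
z_i=e^{a_i\omega},\qquad \tau=e^{b\omega},\qquad |a_i|,|b|\le A ,
\end{equation}
with $A$ arbitrary but fixed. The letter $C$ and the symbols $O(\cdot)$ stand for constants which depend only on $d$ and $A$, and $\omega$ is small enough in terms of these. For $p\in[0,1]^d$ and $s_i=\sqrt{p_i(1-p_i)}$, define
\begin{equation}
h(p)=\sum_i a_ip_i+\sum_{i<j}\left(b\,p_ip_j+4s_is_j\right),\qquad F=\max_p h(p).
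\label{h}
\end{equation}
Note that $F\ge h(0)=0$.

\begin{theorem}\label{main}
Let $\theta=1/2$ for $d=2$ and $\theta=1/(3d)$ for $d\ge3$. Then
\[
|f-\omega F|\le C\,\omega^{1+\theta}\ln(1/\omega).
\]
\end{theorem}

We bound $Y_2$ from above and $Y_1$ from below. The two bounds agree to first order. This forces loops to be rare, and we can then remove them at small cost.

\subsection{Upper bound}

Give every trail and every loop one of two colours, so that a half-edge has a state $0$ (empty), $1$ or $2$. Attach a space $\mathbb C^3$ to each lattice line. The vertex matrix $T$ acts on the $d$ lines through a site. Its entry $T(\sigma',\sigma)$ is the total weight of the coloured local states which show $\sigma_i$ on the negative side of axis $i$ and $\sigma'_i$ on its positive side.

Let $U_L$ be the product of the matrices $T_x$ over a cube of side $L$, in any order in which the sites of each line act successively. Its entries are the partition functions of coloured configurations with prescribed surface states. Therefore
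\begin{equation}
Y_0(L)\le Y_1(L)\le Y_2(L)\le 3^{dL^{d-1}}\|U_L\|,
\label{norm}
\end{equation}
where $\|\cdot\|$ is the Euclidean operator norm.

Local states without bends contribute to the diagonal of $T$. A state with exactly one bend, of colour $\alpha$, switches two lines between $0$ and $\alpha$ and leaves the others unchanged. All remaining states have weight $O(\omega^2)$. With $N=1-|0\rangle\langle0|$ and $X^\alpha=|0\rangle\langle\alpha|+|\alpha\rangle\langle0|$, this gives
\begin{equation}
T=1+\omega\sum_{i<j}H_{ij}+O(\omega^2),\qquad
H_{ij}=\frac{a_iN_i+a_jN_j}{d-1}+bN_iN_j+\sum_{\alpha=1}^2X_i^\alpha X_j^\alpha .
\label{T}
\end{equation}
Write $H_x$ for $\sum_{i<j}H_{ij}$ acting on the lines through $x$, and $\mathcal H=\sum_xH_x$ for the sum over a cube of side $K$.

\begin{lemma}\label{mf}
The largest eigenvalue of $\mathcal H$ is at most $K^d(F+C\epsilon_K)$, where $\epsilon_K=K^{-1}$ for $d=2$ and $\epsilon_K=K^{-1/3}$ for $d\ge3$.
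\end{lemma}

\begin{proof}
If a unit vector $u\in\mathbb C^3$ has $\langle N\rangle=p$, then $(\langle X^1\rangle,\langle X^2\rangle)$ has length at most $2\sqrt{p(1-p)}$. Hence $\langle H_x\rangle\le F$ in every product state.

For $d\ge3$ we use the product-state approximation of Brand\~ao and Harrow \cite{bh}. It concerns $q$-level systems on the vertices of a $D$-regular graph, with a Hamiltonian equal to the average over the edges of two-body terms of norm at most one. It states that some product state has energy within $12(q^2\ln q/D)^{1/3}$ of the ground-state energy. We apply it to a multiple of $-\mathcal H$, on the graph whose vertices are the lines of the cube, two lines being adjacent when they meet. Here $q=3$, $D=(d-1)K$, and there are $\binom d2K^d$ edges. The claim follows.

For $d=2$ a direct argument, in the spirit of the classical limit of spin systems \cite{lieb}, does better. The matrix $H'=H_{12}+3A$ has non-negative entries. So does $\mathcal H'=\mathcal H+3AK^2$, which commutes with all permutations of the $K$ rows and of the $K$ columns. It has a non-negative leading eigenvector, and averaging over permutations makes this vector symmetric. On the symmetric subspace,
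\[
\mathcal H'=\sum_{\alpha,\beta,\gamma,\delta}H'_{\alpha\beta,\gamma\delta}\;c^\dagger_\alpha c_\gamma\;\tilde c^\dagger_\beta\tilde c_\delta ,
\]
with boson operators $c$ for rows and $\tilde c$ for columns. Use the basis of occupation numbers $m_\alpha,\tilde m_\beta$. The operator $c_\alpha^\dagger c_\gamma$ maps a basis vector to a multiple of a basis vector, with coefficient at most $\sqrt{(m_\alpha+1)(m_\gamma+1)}$. Introduce the unit vectors
\[
u_\alpha=\sqrt{\frac{m_\alpha+1}{K+3}},\qquad v_\beta=\sqrt{\frac{\tilde m_\beta+1}{K+3}}.
\]
The corresponding column sum of $\mathcal H'$ is at most
\[
(K+3)^2\langle u\otimes v|H'|u\otimes v\rangle\le(K+3)^2(F+3A).
\]
No eigenvalue exceeds the largest column sum, and subtracting $3AK^2$ completes the proof.
\end{proof}

\begin{lemma}\label{up}
For $L\ge1/\omega$ we have $\ln\|U_L\|\le L^d(\omega F+C\omega^{1+\theta})$.
\end{lemma}

\begin{proof}
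Take $K=\lceil\omega^{-1/d}\rceil$, so that $\omega K^d\le2^d$. By (\ref{T}), replacing every $T_x$ in $U_K$ by $e^{\omega H_x}$ changes $U_K$ by at most $C\omega^2K^d$ in norm. We next use the standard error bound for the Trotter formula \cite{suzuki},
\[
\Big\|\prod_ke^{G_k}-e^{\sum_kG_k}\Big\|\le e^{\sum_k\|G_k\|}\sum_{k<l}\|[G_k,G_l]\| .
\]
The operators $H_x$ and $H_y$ commute unless $x$ and $y$ share a line, which happens for at most $dK^{d+1}$ pairs. Thus $\|U_K-e^{\omega\mathcal H}\|\le C\omega^2K^{d+1}$. Also $\|e^{\omega\mathcal H}\|\ge1$, since $\langle\mathcal H\rangle=0$ in the empty state. Lemma \ref{mf} now yields
\[
\ln\|U_K\|\le K^d\left(\omega F+C\omega\epsilon_K+C\omega^2K\right)\le K^d\left(\omega F+C\omega^{1+\theta}\right).
\]

Cut the cube of side $L$ into cubes of side $K$ and smaller boxes along its faces. Then $U_L$ is the product of the operators of these boxes, taken in lexicographic order. The smaller boxes contain at most $dKL^{d-1}$ sites, each with $\|T\|\le e^{C\omega}$. They add at most $C\omega KL^{d-1}\le C\omega^{1+\theta}L^d$ to $\ln\|U_L\|$.
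\end{proof}

\subsection{Lower bound with loops allowed}

\begin{lemma}\label{low}
For every $L$ we have $\ln Y_1(L)\ge L^d(\omega F-C\omega^{3/2})$.
\end{lemma}

\begin{proof}
For any probability distribution $P$ on configurations, $\ln Y_1\ge\langle\ln(w/P)\rangle_P$. We take for $P$ a stochastic vertex model with a stationary product measure. Such models have been used for the six- and eight-vertex models \cite{kdn,casse}.

Since $h$ is H\"older continuous with exponent $1/2$, we can choose $p$ with $d^2\omega\le p_i\le1-d^2\omega$ and $h(p)\ge F-C\omega^{1/2}$. Let $\pi$ be the product measure on $\sigma\in\{0,1\}^d$ with means $p_i$. Let $\sigma^{ij}$ be $\sigma$ with entries $i$ and $j$ reversed, and put
\[
r_{ij}(\sigma)=\sqrt{\pi(\sigma^{ij})/\pi(\sigma)},\qquad r=\sum_{i<j}r_{ij}.
\]
Our choice of $p$ gives $\omega r\le1/2$.

Occupy the incoming half-edges on the negative faces of the cube independently, with probability $p_i$ in direction $i$. Then treat the sites in lexicographic order. At a site with input $\sigma$, choose with probability $\omega r_{ij}(\sigma)$ the local state with one bend and output $\sigma^{ij}$. With the remaining probability choose the state without bends. The quantity $\pi(\sigma)r_{ij}(\sigma)$ is symmetric under $\sigma\leftrightarrow\sigma^{ij}$, so each step preserves the product measure on the current states of all the lines. In particular, the input and the output of every site have law $\pi$.

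The incoming half-edges contribute a non-negative entropy to $\langle\ln(w/P)\rangle_P$. Each site contributes three terms.
\begin{itemize}
\item The activities and the interaction give $\omega\sum_ia_ip_i+\omega b\sum_{i<j}p_ip_j+O(\omega^2)$. Here we use that the number of visits is $\sum_i\sigma_i$ unless there is a bend, which has probability $O(\omega)$.
\item The bends give $-\omega\sum_{i<j}\sum_\sigma\pi(\sigma)r_{ij}(\sigma)\ln r_{ij}(\sigma)$. This vanishes, because the summand is odd under $\sigma\leftrightarrow\sigma^{ij}$.
\item The steps without a bend give $-\langle(1-\omega r)\ln(1-\omega r)\rangle_\pi\ge\omega\langle r\rangle_\pi-\omega^2\langle r^2\rangle_\pi$. Here $\langle r_{ij}\rangle_\pi=4s_is_j$ and $\langle r_{ij}^2\rangle_\pi=1$.
\end{itemize}
The total is at least $\omega h(p)-C\omega^2$ per site.
\end{proof}

\subsection{Removal of the loops}

\begin{lemma}\label{rem}
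Let $K=\lceil\omega^{-1/2}\rceil$ and $L=MK$, with $M$ a positive integer. Then
\[
Y_0(L+M)\ge e^{-C\omega^{3/2}L^d}\,Y_{\omega^2}(L).
\]
\end{lemma}

\begin{proof}
Divide the cube into cells of side $K$, and call a loop \emph{small} if it lies in one cell. A small loop with $B$ bends has $B\ge4$ and length at most $BK$. Adding it to a configuration multiplies $w$ by at most $(\omega e^{C\omega K})^B$. It is specified by the position of one bend and by $B$ successive segments, so there are at most $L^d(dK)^B$ such loops. Let $Y'$ be the part of $Y_{\omega^2}(L)$ without small loops. Then
\[
Y_{\omega^2}(L)\le Y'\exp\Big[L^d\sum_{B\ge4}(dK\omega e^{C\omega K})^B\Big]\le Y'e^{C\omega^2L^d}.
\]

Now take a configuration counted in $Y'$. In each direction, insert a new lattice hyperplane after every $K$th old one, which produces a cube of side $L+M$. Continue the old chains straight through the new hyperplanes. Fill every lattice line contained in a new hyperplane with a straight rod. There are at most $CL^d/K$ new sites and none has a bend, so $w$ is multiplied by at least $e^{-C\omega^{3/2}L^d}$.

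Every loop passes from one cell to another, so it now crosses a rod at a new site. For each loop choose one such crossing by a fixed rule, and re-pair its four half-edges into two bends. Different loops use different sites, because at most one old line runs through a new site. Perform these changes one at a time. Each of them splices one loop into the open trail containing that part of the rod, so all rod edges continue to belong to open trails.

The final configuration has no loops, and its weight has acquired the factor $\omega^{2\ell}$. The local states at the old sites are unchanged, so the map is injective. Hence $Y_0(L+M)\ge e^{-C\omega^{3/2}L^d}Y'$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
The upper bound follows from (\ref{norm}) and lemma \ref{up}. For the lower bound, $\ln Y_n$ is a convex function of $\ln n$, so
\[
\ln Y_{\omega^2}\ge\ln Y_1-\frac{2\ln(1/\omega)}{\ln2}\left(\ln Y_2-\ln Y_1\right).
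\]
By (\ref{norm}) and lemmas \ref{up} and \ref{low}, the last bracket is at most $C\omega^{1+\theta}L^d+CL^{d-1}$. Inserting this in lemma \ref{rem} and letting $M\to\infty$ gives
\[
f\ge\left(\frac K{K+1}\right)^d\left[\omega F-C\omega^{1+\theta}\ln(1/\omega)\right].
\]
The prefactor is $1-O(\omega^{1/2})$, which proves the claim.
\end{proof}

\subsection{Densities}

Let $\rho_i$, $\rho_\tau$ and $\rho_{\rm b}$ be the derivatives of $f$ with respect to $\ln z_i$, $\ln\tau$ and $\ln\omega$. They are the numbers per site of bonds in direction $i$, of pairs of coinciding visits, and of bends. Where $f$ is not differentiable we allow any subgradient, which covers all limits of finite-volume averages. Let $\mathcal M$ be the set of maximisers of $h$.

\begin{corollary}\label{dens}
As $\omega\to0$ at fixed $a_i$ and $b$, every limit point of $(\rho_1,\dots,\rho_d,\rho_\tau,\rho_{\rm b}/\omega)$ lies in the convex hull of the points
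\[
\Big(p_1,\dots,p_d,\ \sum_{i<j}p_ip_j,\ 4\sum_{i<j}s_is_j\Big),\qquad p\in\mathcal M .
\]
\end{corollary}

\begin{proof}
Change the bend weight to $\omega e^t$, keeping $z_i$ and $\tau$ fixed. By theorem \ref{main}, the convex functions $f/\omega$ of $(a_1,\dots,a_d,b,t)$ converge locally uniformly to the maximum of (\ref{h}) with $4$ replaced by $4e^t$. Limits of their subgradients are subgradients of this maximum. The latter form the convex hull of the gradients at the maximisers.
\end{proof}

\section{Thermodynamic properties of the model}
\label{thermo}

We now set all $a_i=a$, and use the word phase for a region of the limiting diagram in the $(a,b)$ plane. To define the nematic order parameter $Q$, we take $a_{1,2}=a\pm\varepsilon$ and evaluate $\rho_1-\rho_2$ as first $\omega\to0$ and then $\varepsilon\downarrow0$. By corollary \ref{dens} and convexity,
\begin{equation}
Q=\max_{p\in\mathcal M}(p_1-p_2).
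\end{equation}

\subsection{Results for the square lattice}

Put $u=\sqrt{p_1p_2}$ and $v=\sqrt{(1-p_1)(1-p_2)}$. These variables fill the triangle $u,v\ge0$, $u+v\le1$. The side $u+v=1$ corresponds to $p_1=p_2$, and the origin to $p=(1,0)$ or $(0,1)$. Since $p_1+p_2=1+u^2-v^2$,
\begin{equation}
h=a+\left[(a+b)u^2+4uv-av^2\right].
\end{equation}
The bracket is homogeneous, so there are three cases.

(i) If $a>0$ and $b<-a-4/a$, the bracket is negative except at the origin, which is then the only maximiser.

(ii) If $a>0$ and $b=-a-4/a$, the bracket equals $-(av-2u)^2/a$. The maximisers are all $p$ with
\begin{equation}
4p_1p_2=a^2(1-p_1)(1-p_2).
\label{family}
\end{equation}

(iii) Otherwise the bracket is positive somewhere, and all maximisers lie on the side $u+v=1$. There $p_1=p_2=p$ and $h=2(a+2)p-(4-b)p^2$.

Maximising the last expression over $0\le p\le1$ gives table \ref{tab}. In the {\bf P1} phase, corollary \ref{dens} also gives $\rho_\tau\to p^2$ and $\rho_{\rm b}/\omega\to4p(1-p)$.

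\begin{table}[ht]
\centering
\begin{tabular}{lllll}
\hline
Phase & Region & $(p_1,p_2)$ & $F$ & $Q$\\
\hline
{\bf NP} & $a<-\max(2,b/2)$ & $(0,0)$ & $0$ & $0$\\[3pt]
{\bf P1} & $-2<a<2-b$, case (iii) & $p_1=p_2=\dfrac{a+2}{4-b}$ & $\dfrac{(a+2)^2}{4-b}$ & $0$\\[9pt]
{\bf P2} & $a>\max(2-b,-b/2)$ & $(1,1)$ & $2a+b$ & $0$\\[3pt]
{\bf AN} & $a>0$, $b<-a-4/a$ & $(1,0)$, $(0,1)$ & $a$ & $1$\\
\hline
\end{tabular}
\caption{Phases of stiff trails on the square lattice.}
\label{tab}
\end{table}

The transitions of the limiting free energy are:
\begin{itemize}
\item a continuous {\bf NP}-{\bf P1} line, $a=-2$, $b<4$;
\item a continuous {\bf P1}-{\bf P2} line, $a+b=2$, $b<4$;
\item a discontinuous {\bf NP}-{\bf P2} line, $2a+b=0$, $b>4$, which meets the previous two at the bicritical point $(a,b)=(-2,4)$;
\item an {\bf AN}-{\bf P1} curve, $b=-a-4/a$, $a>0$. Across it $Q$ jumps from $1$ to $0$, and on it the family (\ref{family}) joins the two phases continuously.
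\end{itemize}
These are the first-order expansions of the Bethe-lattice lines of \cite{bethe}, and the last one is also the expansion of the {\bf AN1} stability limit of \cite{husimi}. The tree solutions are therefore exact on the square lattice to this order, including the degenerate character of the nematic transition. That degeneracy is the one known from the mean-field spin-flop transition of a two-sublattice antiferromagnet \cite{lf}.

At every fixed $(a,b)$ off the {\bf AN}-{\bf P1} curve, corollary \ref{dens} shows that $\rho_1-\rho_2\to0$ or $\rho_\tau\to0$. States like those of {\bf AN2}, in which nematic order coexists with a finite density of crossings, can thus survive the limit only on that curve. Inside the nematic region the densities approach those of {\bf AN1}.

\subsection{Results for the cubic lattice}

In three dimensions the partially ordered states are no longer confined to a curve.

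\begin{corollary}\label{cubic}
For $d=3$ there is an open set in the $(a,b)$ plane, containing the half-line $a=-b>8$, on which $0<Q<1$ and all limit points of $\rho_\tau$ and $\rho_{\rm b}/\omega$ are positive.
\end{corollary}

\begin{proof}
Let $a=-b=4J$ with $J>2$. With $m_i=2p_i-1$,
\[
h=3J+\sum_{i<j}\left[-Jm_im_j+\sqrt{(1-m_i^2)(1-m_j^2)}\right].
\]
At isotropic points, $m_1=m_2=m_3$, this is at most $3J+3$. At the corners, where all $m_i=\pm1$, it is at most $4J$. At $m=(t,-t,0)$ with $\sqrt{1-t^2}=1/(J-1)$ it equals
\[
4J+\frac1{J-1}=3J+3+\frac{(J-2)^2}{J-1},
\]
which exceeds both bounds. By continuity, there is an open neighbourhood of the half-line on which no maximiser is isotropic or a corner.

A maximiser which is not a corner has some $s_j>0$. It then has all $0<p_i<1$, since moving $p_i$ inwards from $0$ or $1$ by $\varepsilon$ would gain a term of order $\sqrt\varepsilon$ and lose only $O(\varepsilon)$. So $\mathcal M$ is a compact subset of $(0,1)^3$, invariant under permutations and without isotropic points. This gives $0<Q<1$, and corollary \ref{dens} gives the rest.
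\end{proof}

For $d=3$ the function $h$ is, up to sign and normalisation, the three-sublattice mean-field energy of hard-core bosons on the triangular lattice. The maximisers in corollary \ref{cubic} correspond to the supersolid states studied by Murthy, Arovas and Auerbach \cite{maa}, with the three lattice directions in place of the three sublattices.

\section{Mapping on the canonical ensemble}
\label{can}

We return to the square lattice, with $z_1=z_2=z$. A \emph{chain} is a single trail which starts in a fixed direction from a fixed mid-edge, ends at a mid-edge, and uses no half-edge twice. Let $Z_N$ be the sum of $\omega^B\tau^X$ over chains with $N$ visits, where $B$ counts bends and $X$ counts doubly visited sites. Define
\begin{equation}
\kappa=\limsup_{N\to\infty}N^{-1}\ln Z_N,\qquad z_c=\inf\{z:f>0\}.
\end{equation}
Since $f$ is non-negative and non-decreasing in $z$, it vanishes for $z<z_c$ and is positive for $z>z_c$. So $z_c$ marks a true singularity at fixed $\omega$. Theorem \ref{main} alone does not locate it, because it does not exclude a very small positive $f$ in the {\bf NP} region.

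\begin{theorem}\label{chain}
With $g=\max(2,b/2)$,
\[
\kappa=\omega g+O(\omega^{10/9}),\qquad \ln z_c=-\omega g+O(\omega^{10/9}).
\]
\end{theorem}

\begin{proof}
Put $\delta=\omega^{1/9}$. We show that $\omega(g-\delta)\le-\ln z_c\le\kappa\le\omega(g+C\delta)$.

\emph{First inequality.} Take $a=-g+\delta$. For $b\le4$, evaluating $h$ at $p_1=p_2=\delta/(4+A)$ gives $F\ge\delta^2/(4+A)$. For $b\ge4$ we have $F\ge2a+b=2\delta$. In both cases $f>0$ by theorem \ref{main}.

\emph{Second inequality.} Surround an $L\times L$ box by two concentric square rings of sites, and occupy the inner ring by a closed frame. Given a loop-free configuration in the box, prolong its ends straight across the frame, and join them in consecutive pairs along the outer ring. All components are now loops, and each one other than the frame crosses the frame. Splice each into the frame at one crossing, as in lemma \ref{rem}, and cut the resulting loop at a fixed mid-edge of the frame.

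This maps configurations injectively to chains and involves only $O(L)$ new sites. Hence $Y_0(L)\le e^{cL}\sum_Nz^NZ_N$, with $c$ independent of $L$. If $z<e^{-\kappa}$ the series converges, and so $f=0$.

\emph{Third inequality.} Put
\[
\omega'=\omega e^\delta,\qquad \ln z'=-\omega(ge^\delta+\delta),\qquad K=\lceil\omega^{-9/8}\rceil,\qquad\lambda=K^{-3}.
\]
Then $z'(1+2\omega')\le e^{-\delta\omega}$. Also $\ln z'\le-\max(2\omega',\frac12\ln\tau)$, so the weights $(z',\tau,\omega')$ have $F=0$ by table \ref{tab}. Define
\[
\Xi=\sum z'^{\,N}\omega^B\tau^X\lambda^\nu ,
\]
where the sum is over the non-empty loop-free configurations of a $K\times K$ block, and $\nu$ is the number of trails. We first show that $\Xi\to0$ as $\omega\to0$.

Such a configuration has $S=B+\nu$ straight segments. Every doubly visited site lies on a horizontal and a vertical segment, and two such segments meet at most once. Thus $X\le S^2$. We split the sum at $S_0=\delta/(A\omega)$.

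For $S\le S_0$ we have $\tau^X\le e^{A\omega S^2}\le e^{\delta(B+\nu)}$, so the weight is bounded by a product over the trails. Each trail enters through one of $4K$ half-edges, and at each visit it goes straight on or turns in one of two ways. Dropping all other constraints, this part of $\Xi$ is at most
\[
\exp\Big(4K\lambda e^\delta\sum_{N\ge1}[z'(1+2\omega')]^N\Big)-1\le\exp\Big(\frac{4e^\delta}{K^2\delta\omega}\Big)-1 ,
\]
which tends to zero.

For $S>S_0$ we insert the factor $e^{\delta(S-S_0)}\ge1$, which turns $\omega$ into $\omega'$ and $\lambda$ into $\lambda e^\delta$. Let $\varphi$ be the tensor product of $|0\rangle+(\lambda e^\delta)^{1/2}|1\rangle$ over the $2K$ lines of the block, so that $\|\varphi\|^2\le2$. Each trail has two ends on the surface. This part of $\Xi$ is therefore at most $e^{-\delta S_0}\langle\varphi|U_K|\varphi\rangle$, with $U_K$ taken at the weights $(z',\tau,\omega')$. By lemma \ref{up}, this is at most
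\[
2\exp\left(-\delta S_0+C\omega^{3/2}K^2\right)\le2\exp\left(-\omega^{-7/9}/A+C\omega^{-3/4}\right),
\]
which also tends to zero. Hence $\Xi\le1/32$ for small $\omega$.

Now let $z=z'e^{-\delta\omega}$. Since $3\ln K/K\le\delta\omega$ for small $\omega$, we have $z\le z'\lambda^{1/K}$. Consider the $K$ tilings of the lattice by $K\times K$ blocks which differ by diagonal shifts. Each edge joins two different blocks in exactly one of them. For a chain with $N$ visits, some tiling therefore cuts it into $\nu\le N/K+1$ pieces, and then
\[
z^N\le\lambda^{-1}z'^{\,N}\lambda^{\nu}.
\]

The visited blocks form a connected set containing the block of the first visit. There are at most $16^k$ such sets of $k$ blocks, as one sees by walking around a spanning tree. The chain is determined by its local states in these blocks. The block of the first visit and the block of the last visit each contribute at most some finite number $W\ge1$, independent of $N$. Every other visited block contains a non-empty loop-free configuration and contributes at most $\Xi$. Summing over the tiling, the set of blocks and the last block gives
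\[
\sum_Nz^NZ_N\le K\lambda^{-1}W^2\sum_{k\ge1}k\,16^k\,32^{-(k-2)}<\infty .
\]
Thus $\kappa\le-\ln z=\omega(ge^\delta+2\delta)$.
\end{proof}

The function $\kappa$ is convex in $\ln\tau$. Its one-sided derivatives $\chi=\partial\kappa/\partial\ln\tau$ measure the number of doubly visited sites per monomer and lie in $[0,1/2]$. Comparing $\kappa$ at $b=4-t$, $4$ and $4+t$, for $0<t\le1$, we obtain
\begin{equation}
\chi\le C\,\frac{\omega^{1/9}}t\quad\text{if }\ \ln\tau\le(4-t)\omega,\qquad
\chi\ge\frac12-C\,\frac{\omega^{1/9}}t\quad\text{if }\ \ln\tau\ge(4+t)\omega .
\label{jump}
\end{equation}
The whole change from a chain with almost no contacts to one which visits almost all of its sites twice therefore takes place at
\begin{equation}
\tau=1+4\omega+o(\omega).
\end{equation}
The stiffness parameter of \cite{bop} is $1/\omega$. If the collapse is identified with this change in $\chi$, then (\ref{jump}) proves the conjecture of that paper that the collapse weight tends to one, and it supplies the first correction. It also shows that the limit of infinite stiffness is a first-order transition with the largest possible jump in $\chi$.

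\section{Final discussions and conclusions}
\label{conc}

We have determined the free energy of the sISAT model on every hypercubic lattice to first order in the bend weight, with closed loops excluded. This extends the square-lattice solution for rigid rods to small positive $\omega$, and it replaces the tree approximations in this regime by a result with an error bound. On the square lattice, the four main phases of the Husimi solution \cite{husimi} are present in the limit, with the boundaries of table \ref{tab}. The fifth phase, {\bf AN2}, has no extent at this order, and the tricritical point and critical end-point are not resolved from a single bicritical point. On the cubic lattice, a phase with the properties of {\bf AN2} already occupies an open region at leading order.

The results have the usual limitation of a Lebowitz--Penrose limit. Apart from the polymerisation threshold $z_c$, the singularities we find are those of the limiting functions. We have not proved nematic long-range order at fixed $\omega>0$, nor determined the order of the transitions there. In particular, (\ref{jump}) is compatible with the continuous collapse at finite stiffness advocated in \cite{bop}. The model without crossings, also treated in \cite{husimi}, lies outside our window, since its vertex matrix is not close to the identity.

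Whether a thin {\bf AN2} phase exists on the square lattice depends on how corrections of order $o(\omega)$ in the free energy lift the degeneracy (\ref{family}). Computing those corrections along this one-parameter family is the natural next step.

\end{document}
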